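\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage[citecolor=blue,colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\di}{\mathop{}\!\mathrm{d}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\meas}{\mathfrak{m}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Iso}{\mathcal{I}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Lipa}{\operatorname{Lip}_a}
\newcommand{\Lipb}{\operatorname{Lip}_{\rm b}}
\newcommand{\Lipbs}{\operatorname{Lip}_{\rm bs}}
\newcommand{\Cbs}{\mathrm{C}_{\rm bs}}
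\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Mosco convergence of Cheeger energies for all exponents\\ along sequences of $CD(K,\infty)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that along any convergent sequence of $CD(K,\infty)$ spaces the $p_i$-Cheeger energies Mosco converge, whenever $p_i\to p\in[1,\infty]$. This includes the total variation. The spaces may be non-Riemannian, branching and infinite dimensional, no isoperimetric assumption is made, and the convergence may be either measured Gromov convergence or convergence in concentration. The proof rests on a Lipschitz regularization, built by Kantorovich duality, which takes the place of the heat flow. We also show that weak gradients do not depend on the exponent in $CD(K,\infty)$ spaces, and that Cheeger's constant and all $p$-spectral gaps are continuous on the class of $CD(0,\infty)$ probability spaces. For $p_i\to\infty$ we find a necessary and sufficient condition for the continuity of the spectral gap.
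\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the behaviour of Sobolev and $BV$ energies when the underlying metric measure space varies, under a uniform lower bound on Ricci curvature in the sense of \cite{LV,St}. For the exponent $p=2$, Mosco convergence of the Cheeger energies along sequences of $CD(K,\infty)$ spaces is due to Gigli, Mondino and Savar\'e \cite{GMS}. Ambrosio and Honda \cite[Theorem~8.1]{AH} treated exponents $p_i\to p\in[1,\infty)$ for $RCD(K,\infty)$ spaces. They obtained $\Gamma$-convergence in general, and Mosco convergence for probability measures with a common isoperimetric profile. Their proof uses the linear heat flow and its $L^1$ gradient estimate, which are tied to the Riemannian assumption.

The closest later result is that of Nobili, Renzi and Vitillaro \cite{NRV}. They prove Mosco convergence for each fixed $p\in[1,\infty)$ along sequences of $CD(K,N)$ spaces with $N<\infty$ and finite mass, which are essentially non-branching for every transport exponent. They also have an infinite dimensional version under additional hypotheses, and a version for $MCP(K,N)$ spaces with the loss of a factor $2^N$. Their method pairs the $p$-energy with geodesics for the dual transport exponent. Non-branching is used in order to know that the curvature-dimension condition does not depend on that exponent. See also \cite{ANRV} for local curvature bounds and $p=2$. For the weaker convergence in concentration, the case $p=2$ is due to Ozawa and Yokota \cite{OY} ($\Gamma$-convergence) and to Gigli and Vincini \cite{GV} (Mosco convergence).

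We show that the $CD(K,\infty)$ condition alone is enough, for all exponents and for both notions of convergence. Write $\E_p=(p\Ch_p)^{1/p}$ for $1<p<\infty$, and let $\E_1$ be the total variation and $\E_\infty$ the Lipschitz constant. Our main result, Theorem~\ref{thm:mosco}, says that if $CD(K,\infty)$ spaces $(X_i,\dist_i,\meas_i)$ converge to $(X,\dist,\meas)$ and $p_i\to p\in[1,\infty]$, then
\begin{equation}\label{eq:intro}
\E_p(f)\le\liminf_{i\to\infty}\E^i_{p_i}(f_i)\qquad\text{whenever $f_i$ $L^{p_i}$-weakly converge to $f$,}
\end{equation}
and that every $f$ is the strong limit of a sequence for which the energies converge. In the case of measured Gromov convergence the measures may be infinite. We describe two applications, and then the method.

\smallskip\noindent
{\bf Independence of the exponent.} Gigli and Han \cite{GH} proved that minimal weak gradients do not depend on $p$ in $RCD(K,\infty)$ spaces. Gigli and Nobili \cite{GN} reached the same conclusion from an interpolation property involving all transport exponents. Theorem~\ref{thm:indep} gives this independence, in its strong form, in every $CD(K,\infty)$ space, and identifies the total variation of Sobolev functions.

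\smallskip\noindent
{\bf Spectral gap.} The joint continuity of the first eigenvalue $\lambda_{1,p}$ of the $p$-Laplacian, with respect to $p\in[1,\infty)$ and to the space, is proved in \cite[Theorem~9.4]{AH} for $RCD(K,\infty)$ spaces with a common isoperimetric profile. In \cite{NRV} continuity is proved for fixed $p>1$, in the non-branching finite dimensional class with bounded diameters. Theorem~\ref{thm:gap} extends these results to $CD(K,\infty)$ spaces and to convergence in concentration. Moreover, for $K\ge0$ it requires no hypothesis on profiles or diameters. This is false for every $K<0$ (Example~\ref{ex:neg}).

For $p_i\to\infty$, \cite[Theorem~9.6]{AH} gives $\lambda_{1,p_i}^{1/p_i}\to2/\diam\supp\meas$ under an extra assumption, and its authors raise the question of removing it. Theorem~\ref{thm:infty} shows that this convergence holds for all $p_i\to\infty$ if and only if the diameters of the supports converge. In particular the assumption cannot simply be dropped.

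\smallskip\noindent
{\bf The method.} The natural dual of the total variation is transport with bounded displacement, while $CD(K,\infty)$ only provides geodesics for the quadratic cost, whose lengths are controlled in mean square. This control suffices for transport across a single level of a function $f$. Indeed, the average slope of $f$ along a crossing geodesic is bounded below by a multiple of the reciprocal of its length, and Jensen's inequality estimates the mean of this reciprocal with no loss. Integrating over the levels gives a transport inequality with an asymptotically sharp constant. Kantorovich duality turns it into a regularization of $f$ whose Lipschitz bounds do not depend on the space, and such functions pass to the limit easily.

Several ingredients come from earlier work. The construction of geodesics with bounded density is a variant of Rajala's \cite{Raj}. Long geodesics are discarded, as they are in \cite{NRV}; here this is done through the partial transport problem of \cite{CM}. The spectral result for $K\ge 0$ follows E.~Milman's principle that concentration implies isoperimetry under a curvature bound \cite{Mil}.

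\smallskip\noindent
{\bf Organization of the paper.} Sections~\ref{sec:not} and~\ref{sec:conv} fix the notation and the notions of convergence. The transport inequality is proved in Section~\ref{sec:geo} and the regularization theorem in Section~\ref{sec:reg}; both concern a single space. Section~\ref{sec:comp} contains the compactness theorem and the independence of the exponent, Section~\ref{sec:mosco} the Mosco convergence, and Section~\ref{sec:gap} the spectral results.

\section{Notation and basic setting}\label{sec:not}

\noindent{\bf Metric notation.} A metric measure space $(X,\dist,\meas)$ consists of a complete separable metric space and a nonzero Borel measure which is finite on bounded sets. We do not require $\supp\meas=X$. The subscripts ${\rm b}$ and ${\rm bs}$ stand for ``bounded'' and ``bounded with bounded support'', and $L^1_\loc$ refers to integrability on bounded sets. We set
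\[
A^r:=\{x:\ \dist(x,A)\le r\},\qquad T_Mz:=(-M)\vee z\wedge M,\qquad \Lipa f(x):=\inf_{r>0}\Lip\bigl(f|_{B_r(x)}\bigr).
\]
Geodesics $\omega$ have constant speed and are defined on $[0,1]$, and $e_s(\omega):=\omega_s$. Let $f$ be Lipschitz and $t<t'$. If $f\le t$ at one endpoint of $\omega$ and $f\ge t'$ at the other, then
\begin{equation}\label{eq:cross}
\frac{t'-t}{\dist(\omega_0,\omega_1)}\le\int_0^1\bigl(\chi_{\{t<f<t'\}}\Lipa f\bigr)(\omega_s)\di s .
\end{equation}

\smallskip\noindent{\bf Optimal transport.} We transport finite measures with equal mass and bounded support. Unless otherwise stated, optimality refers to the cost $\dist^2$. We use the following standard facts, see \cite{Vil,Lis}.
\begin{itemize}
\item A measure $\beta$ dominated by an optimal plan is optimal. Replacing $\beta$ by another optimal plan with the same marginals preserves the optimality of the whole plan.
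\item Let $Z:=\{(x,z,y):\dist(x,z)=\dist(z,y)=\dist(x,y)/2\}$. A measure $\nu$ is a $W_2$-midpoint of $\mu_0,\mu_1$ if and only if it is the middle marginal $\sigma^2$ of a measure $\sigma$ on $Z$ whose outer projection $\sigma^{13}$ is an optimal plan from $\mu_0$ to $\mu_1$. Any gluing of optimal plans from $\mu_0$ to $\nu$ and from $\nu$ to $\mu_1$ is such a $\sigma$.
\item Every $W_2$-geodesic has the form $s\mapsto(e_s)_\#\pi$ for an \emph{optimal geodesic plan} $\pi$, that is, a measure on geodesics with $(e_0,e_1)_\#\pi$ optimal.
\item For a bounded Lipschitz cost, the dual Kantorovich problem has bounded Lipschitz solutions.
\end{itemize}
The space is $CD(K,\infty)$ if any two probability measures with finite second moment and finite entropy $\Ent(\rho\meas):=\int\rho\log\rho\di\meas$ are joined by a $W_2$-geodesic satisfying
\[
\Ent(\mu_s)\le(1-s)\Ent(\mu_0)+s\Ent(\mu_1)-\tfrac K2s(1-s)W_2^2(\mu_0,\mu_1).
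\]
Throughout, $\kappa:=\max\{-K,0\}$.

\smallskip\noindent{\bf Cheeger energies.} For $p\in[1,\infty)$ and $f\in L^p(\meas)$ let
\[
\E_p(f):=\inf\Bigl\{\liminf_{n\to\infty}\|\Lipa f_n\|_p:\ f_n\in\Lipbs(X),\ \|f_n-f\|_p\to0\Bigr\}.
\]
This functional is lower semicontinuous in $L^p(\meas)$. For $p=1$ it is the total variation $|\mathrm Df|(X)$, see \cite[Proposition~6.2]{AH}. For $p>1$ it equals $(p\Ch_p)^{1/p}$, and its finiteness domain is $H^{1,p}$. For $f\in L^\infty(\meas)$, we let $\E_\infty(f)\in[0,\infty]$ be the least Lipschitz constant of a representative of $f$.

Let $1<p<\infty$. Each $f\in H^{1,p}$ has a minimal relaxed slope $|\nabla f|_p$, with the following properties \cite{AGS,ACD}.
\begin{itemize}
\item $\E_p(f)=\||\nabla f|_p\|_p$, and there are $f_n\in\Lipbs(X)$ with $f_n\to f$ and $\Lipa f_n\to|\nabla f|_p$ in $L^p$.
\item $|\nabla T_Mf|_p=\chi_{\{|f|<M\}}|\nabla f|_p$, and $|\nabla f|_p\le\Lipa f$ if $f\in\Lipbs(X)$.
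\item If $f_n\to f$ in $L^p$ and $|\nabla f_n|_p\le G_n$ with $G_n\rightharpoonup G$ in $L^p$, then $f\in H^{1,p}$ and $|\nabla f|_p\le G$.
\end{itemize}

\begin{lemma}\label{lem:closure}
Let $p\in[1,\infty)$ and $f\in L^p(\meas)$. Let $F_k\in\Lipb(X)$ be uniformly bounded and converge to $f$ in $L^1_\loc$, with $\Lipa F_k\le H_k$. If $p=1$, then $\E_1(f)\le\liminf_k\int H_k\di\meas$. If $p>1$ and $H_k\rightharpoonup H$ in $L^p$, then $f\in H^{1,p}$ and $|\nabla f|_p\le H$.
\end{lemma}
\begin{proof}
Let $\psi_R:=0\vee(R+1-\dist(\cdot,\bar x))\wedge1$ and $A_R:=\{R\le\dist(\cdot,\bar x)\le R+1\}$. Then $\psi_RF_k\to\psi_Rf$ in $L^p$ and $\Lipa(\psi_RF_k)\le H_k+|F_k|\chi_{A_R}$. The last term converges in $L^p$ to $|f|\chi_{A_R}$, which tends to $0$ in $L^p$ as $R\to\infty$. Let $k\to\infty$ and then $R\to\infty$.
\end{proof}

\section{Convergence of spaces and of functions}\label{sec:conv}

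We consider spaces $(X_i,\dist_i,\meas_i)$ and $(X,\dist,\meas)$, with Borel maps $P_i:X_i\to X$, in one of two settings.

\smallskip\noindent{\bf (G) Measured Gromov convergence.} Here $(X_i,\dist_i)=(X,\dist)$, $P_i$ is the identity, and $\meas_i\to\meas$ in duality with $\Cbs(X)$. This is the setting of \cite{AH}.

\smallskip\noindent{\bf (C) Convergence in concentration.} Here all measures are probabilities, $\supp\meas=X$, and for some $\epsilon_i\to0$:
\begin{itemize}
\item[(C1)] $(P_i)_\#\meas_i\to\meas$ weakly;
\item[(C2)] for every $1$-Lipschitz $F$ on $X_i$ there is a $1$-Lipschitz $\phi$ on $X$ such that $\meas_i(\{|F-\phi\circ P_i|>\epsilon_i\})\le\epsilon_i$, and for every such $\phi$ there is such an $F$;
\item[(C3)] there are Borel sets $Y_i\subset X_i$ with $\meas_i(Y_i)\ge1-\epsilon_i$ and $\dist(P_ix,P_iy)\le\dist_i(x,y)+\epsilon_i$ for $x,y\in Y_i$.
\end{itemize}
Such maps exist whenever the spaces converge in Gromov's observable distance \cite{FS,Sh}; see also \cite[Section~2.2]{GV}. If in (G) all measures are probabilities, then (C1)--(C3) hold trivially. In both settings the $CD(K,\infty)$ condition passes to the limit space \cite{LV,St,GMS,FS,KOS}; we use this fact only when $p=\infty$.

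\smallskip\noindent{\bf Weak convergence.} From now on $p_i\in[1,\infty)$ converge to $p\in[1,\infty]$, and norms of functions on $X_i$ refer to $\meas_i$. We say that $f_i$ \emph{$L^{p_i}$-weakly converge} to $f\in L^p(\meas)$ if $\sup_i\|f_i\|_{p_i}<\infty$ and
\[
\int f_i\,(\phi\circ P_i)\di\meas_i\to\int f\phi\di\meas\qquad\forall\phi\in\Cbs(X).
\]
In setting (C) with $p=1$ we also require equi-integrability, namely
\begin{equation}\label{eq:equi}
\lim_{M\to\infty}\limsup_{i\to\infty}\int_{P_i^{-1}(B)}(|f_i|-M)^+\di\meas_i=0
\end{equation}
with $B=X$. This requirement makes the limit insensitive to changes of $P_i$ on sets of vanishing measure, cf.\ \cite{GV}. Nothing of this kind is assumed in (G). By duality, $\|f\|_p\le\liminf_i\|f_i\|_{p_i}$ for weak limits. If $p>1$, every sequence with bounded norms has a weakly convergent subsequence, as in \cite[Proposition~3.1]{AH}.

\smallskip\noindent{\bf Strong convergence.} We say that $f_i$ \emph{$L^1_\loc$-strongly converge} to $f$ if for every bounded Borel $B\subset X$ and every $\epsilon>0$ there is $\phi\in\Lipb(X)$ with
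\[
\int_B|f-\phi|\di\meas<\epsilon,\qquad\limsup_{i\to\infty}\int_{P_i^{-1}(B)}|f_i-\phi\circ P_i|\di\meas_i<\epsilon.
\]
This convergence is preserved by truncation. It implies weak convergence if the $L^{p_i}$ norms are bounded (and \eqref{eq:equi} holds, when required). For probability measures it implies the convergence of the laws $(f_i)_\#\meas_i$.

If $p<\infty$, we say that $f_i$ \emph{$L^{p_i}$-strongly converge} to $f$ if for every $\epsilon>0$ there is $\phi\in\Lipbs(X)$ with $\|f-\phi\|_p<\epsilon$ and $\limsup_i\|f_i-\phi\circ P_i\|_{p_i}<\epsilon$. In (G) this implies strong convergence in the sense of \cite{AH}. If $p=\infty$, we ask for $L^1_\loc$-strong convergence together with $\|f_i\|_{p_i}\to\|f\|_\infty$.

\smallskip
The next observation goes back to \cite{FS}.

\begin{lemma}\label{lem:dist}
Assume {\rm(C2)}. If $A_i\subset P_i^{-1}(A)$ and $A_i'\subset P_i^{-1}(A')$ are Borel sets with measures bounded away from $0$, then $\limsup_i\dist_i(A_i,A_i')\le\sup_{A\times A'}\dist$.
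\end{lemma}
\begin{proof}
Let $\phi_i$ be given by (C2) for $F=\dist_i(\cdot,A_i)$. For large $i$, pick $x\in A_i$ and $y\in A_i'$ outside the exceptional set. Then $\dist_i(y,A_i)\le\phi_i(P_iy)-\phi_i(P_ix)+2\epsilon_i$.
\end{proof}

We say that two functions $F,H$ on a metric space form a \emph{$C$-regular pair} if $H\ge0$, both are $C$-Lipschitz and bounded by $C$, and
\begin{equation}\label{eq:pair}
F(y)-F(x)\le H(x)\dist(x,y)+C\dist^2(x,y)\qquad\text{for all }x,y.
\end{equation}
In this case $\Lipa F\le H$. Unlike the latter inequality, \eqref{eq:pair} is stable.

\begin{lemma}\label{lem:pair}
Let $(F_i,H_i)$ be $C$-regular pairs on $X_i$. There are a subsequence and a $C$-regular pair $(F,H)$ on $X$ such that, for all bounded Borel $B\subset X$,
\[
\int_{P_i^{-1}(B)}\bigl(|F_i-F\circ P_i|+|H_i-H\circ P_i|\bigr)\di\meas_i\to0 .
\]
\end{lemma}
\begin{proof}
In (G), a subsequence converges pointwise on $X$, and uniformly on compact sets. The limit is a $C$-regular pair, and the conclusion follows from the tightness of the measures $\meas_i|_B$.

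In (C), we use (C2) and a truncation to replace $F_i,H_i$ by pull-backs of functions on $X$ with the same bounds, and then argue in the same way. It remains to check \eqref{eq:pair}. Fix $x,y\in X$ and $r>0$. Let $A_i$ and $A_i'$ be the subsets of $P_i^{-1}(B_r(x))$ and $P_i^{-1}(B_r(y))$ on which $|F_i-F\circ P_i|+|H_i-H\circ P_i|\le r$. Since $\meas$ has full support, Lemma~\ref{lem:dist} provides $x_i\in A_i$ and $y_i\in A_i'$ with $\limsup_i\dist_i(x_i,y_i)\le\dist(x,y)+2r$. Write \eqref{eq:pair} at $x_i,y_i$, and let $i\to\infty$ and then $r\to0$.
\end{proof}

\section{Geodesics with bounded density and a transport inequality}\label{sec:geo}

In this section $(X,\dist,\meas)$ is a $CD(K,\infty)$ space. Two finite measures with equal positive mass and bounded support form an \emph{$L$-short pair} if \emph{every} optimal plan between them is concentrated on $\{\dist\le L\}$.

We need a version of Rajala's density bound \cite{Raj} in which $L$ replaces the diameter of the supports, and the geometric mean of the endpoint bounds replaces their maximum. We give a full proof, following his idea of spreading mass away from the set where the density is too large.

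\begin{lemma}\label{lem:mid}
An $L$-short pair with $\mu_0\le C_0\meas$ and $\mu_1\le C_1\meas$ has a midpoint $\nu\le C\meas$, where $C:=e^{\kappa L^2/8}\sqrt{C_0C_1}$.
\end{lemma}
\begin{proof}
Let $B:=(\supp\mu_0)^L$. Consider the pairs $(\sigma,\alpha)$ of nonnegative measures, on $Z$ and on $X\times X$ respectively, such that $\sigma^{13}+\alpha$ is an optimal plan from $\mu_0$ to $\mu_1$ and $\sigma^2=u\meas$ with $u\le C\chi_B$. This set is nonempty, since we may take $\sigma=0$. It is weakly closed and all marginals are dominated by fixed finite measures, so it is weakly compact. Hence the weakly lower semicontinuous functional
\[
J(\sigma,\alpha):=\int_B(C-u)^2\di\meas
\]
has a minimizer $(\sigma,\alpha)$. It suffices to prove that $\alpha=0$. Suppose not.

Let $A:=\{u=C\}$, let $\sigma_A$ be the restriction of $\sigma$ to $X\times A\times X$, and let $\beta:=\sigma_A^{13}+\alpha$. The mass $b$ of $\beta$ satisfies $b>C\meas(A)$. Moreover $\beta$ is optimal and concentrated on $\{\dist\le L\}$. Apply the $CD(K,\infty)$ inequality to its normalized marginals. We obtain a measure $\tilde\sigma$ on $Z$ such that $\tilde\sigma^{13}$ is optimal with the same marginals as $\beta$, $\tilde\sigma^2=\rho\meas$, and
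\[
\Ent(\rho\meas/b)\le\tfrac12\log(C_0/b)+\tfrac12\log(C_1/b)+\kappa L^2/8=\log(C/b).
\]
The plan $(\sigma-\sigma_A+\tilde\sigma)^{13}$ is optimal from $\mu_0$ to $\mu_1$, so $\rho\meas$ is concentrated on $B$. By Jensen's inequality $\meas(\{\rho>0\})\ge b/C>\meas(A)$. Therefore
\begin{equation}\label{eq:gain}
\int_B(C-u)\rho\di\meas>0.
\end{equation}

For $\epsilon\in(0,1)$ let $\sigma_\epsilon:=\sigma+\epsilon(\tilde\sigma-\sigma_A)$. Then $\sigma_\epsilon^{13}+(1-\epsilon)\alpha$ is an optimal plan from $\mu_0$ to $\mu_1$, and $\sigma_\epsilon^2$ has density $u_\epsilon:=u+\epsilon(\rho-C\chi_A)$. Multiply $\sigma_\epsilon$ by $\min\{1,C/u_\epsilon(z)\}$, and add the outer projection of the remainder to $(1-\epsilon)\alpha$. This gives an admissible pair, at which $J$ equals $\int_B((C-u_\epsilon)^+)^2\di\meas$. By dominated convergence, the right derivative of this expression at $\epsilon=0$ is $-2\int_B(C-u)\rho\di\meas$. By \eqref{eq:gain}, this contradicts minimality.
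\end{proof}

\begin{proposition}\label{prop:geo}
An $L$-short pair with $\mu_0\le C_0\meas$ and $\mu_1\le C_1\meas$ is joined by an optimal geodesic plan $\pi$ such that
\[
(e_s)_\#\pi\le e^{\kappa L^2/6}\,C_0^{1-s}C_1^s\,\meas\qquad\forall s\in[0,1].
\]
\end{proposition}
\begin{proof}
If $\nu$ is a midpoint, gluing shows that $(\mu_0,\nu)$ and $(\nu,\mu_1)$ are $L/2$-short. Hence Lemma~\ref{lem:mid} can be iterated. Since $\frac18\sum_{n\ge0}4^{-n}=\frac16$, we obtain a $W_2$-geodesic defined at dyadic times and satisfying the stated bound. It extends by continuity to $[0,1]$, with the same bound, and we lift it to an optimal geodesic plan.
\end{proof}

\begin{corollary}\label{cor:two}
Let $A_0,A_1$ be bounded Borel sets with $0<\meas(A_1)<\meas(A_0)$. Put $N:=\log(\meas(A_0)/\meas(A_1))$ and let $L\ge\sup_{A_0\times A_1}\dist$. The normalized restrictions of $\meas$ to $A_0$ and $A_1$ are joined by an optimal geodesic plan $\pi$ with $(e_s)_\#\pi\le e^{\kappa L^2/6+sN}\meas/\meas(A_0)$. If $f$ is Lipschitz, $f\le t$ on $A_0$ and $f\ge t'>t$ on $A_1$, then
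\begin{equation}\label{eq:two}
(t'-t)\,N\,\meas(A_1)\int\frac{\di\pi(\omega)}{\dist(\omega_0,\omega_1)}\le e^{\kappa L^2/6}\int_{A_0^L\cap\{t<f<t'\}}\Lipa f\di\meas .
\end{equation}
\end{corollary}
\begin{proof}
Apply Proposition~\ref{prop:geo}, integrate \eqref{eq:cross} against $\pi$, and use $\int_0^1e^{sN}\di s\le e^N/N$.
\end{proof}

The following inequality is the basic estimate of the paper. No optimality is required of the plan $\gamma$.

\begin{theorem}[Transport inequality]\label{thm:transport}
Let $0<h<L$ and $\vartheta:=e^{\kappa L^2/6}L^2/(L^2-h^2)$. Let $A\subset X$ be Borel. Let $\gamma$ be a measure on $X\times X$ with bounded support, with both marginals at most $\meas$, and concentrated on $\{(x,y)\in A\times X:\dist(x,y)\le h\}$. Then, for every Lipschitz $f$ and all $0\le\lambda'<\lambda$,
\begin{equation}\label{eq:transport}
\int\Bigl(\frac{f(x)-f(y)}h-\lambda\Bigr)^+\di\gamma\le\frac{\vartheta\lambda}{\lambda-\lambda'}\int_{A^L}(\Lipa f-\lambda')^+\di\meas .
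\end{equation}
In particular, taking $\lambda'=0$ and $\lambda\downarrow0$,
\begin{equation}\label{eq:transport1}
\int(f(x)-f(y))^+\di\gamma\le\vartheta h\int_{A^L}\Lipa f\di\meas.
\end{equation}
\end{theorem}
\begin{proof}
For $t\in\R$ let $\gamma_t$ be the restriction of $\gamma$ to $\{f(x)\ge t+\lambda h,\ f(y)\le t\}$, and let $w_t$ be its mass. We claim that
\begin{equation}\label{eq:level}
(\lambda-\lambda')\,w_t\le\vartheta\int_{A^L\cap\{t<f<t+\lambda h\}}(\Lipa f-\lambda')^+\di\meas .
\end{equation}
Assume $w_t>0$. By weak compactness, there is a maximizer $\beta$ of $\int(L^2-\dist^2)\di\beta$ among the nonnegative measures whose marginals are dominated by the corresponding marginals of $\gamma_t$. Let $w\le w_t$ be its mass. Comparison with $\gamma_t$ gives $wL^2-\int\dist^2\di\beta\ge w_t(L^2-h^2)$, whence
\begin{equation}\label{eq:partial}
w\ge w_t\,\frac{L^2-h^2}{L^2},\qquad\int\dist^2\di\beta\le wh^2 .
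\end{equation}
Every optimal plan between the marginals of $\beta$ is again a maximizer, and a maximizer cannot charge $\{\dist>L\}$. So these marginals form an $L$-short pair. Proposition~\ref{prop:geo} joins them by a plan $\pi$, of mass $w$, with $(e_s)_\#\pi\le e^{\kappa L^2/6}\meas|_{A^L}$.

For $\pi$-a.e.\ $\omega$ we have $f(\omega_0)\ge t+\lambda h$ and $f(\omega_1)\le t$. Since $z\mapsto z^{-1/2}$ is convex and decreasing, \eqref{eq:partial} and Jensen's inequality give $\int\dist(\omega_0,\omega_1)^{-1}\di\pi\ge w/h$. Put $g_t:=\chi_{\{t<f<t+\lambda h\}}\Lipa f$. By \eqref{eq:cross},
\[
\lambda w\le\int\!\!\int_0^1g_t(\omega_s)\di s\di\pi\le\lambda'w+e^{\kappa L^2/6}\int_{A^L}(g_t-\lambda')^+\di\meas .
\]
Together with \eqref{eq:partial}, this proves \eqref{eq:level}.

Now integrate \eqref{eq:level} in $t\in\R$. On the left, $\int w_t\di t=\int(f(x)-f(y)-\lambda h)^+\di\gamma$. On the right, each point lies in $\{t<f<t+\lambda h\}$ for a set of $t$ of length $\lambda h$. Dividing by $h$ gives \eqref{eq:transport}.
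\end{proof}

\section{Lipschitz regularization}\label{sec:reg}

We begin with a purely metric lemma, which requires no regularity of the data.

\begin{lemma}\label{lem:sandwich}
Let $M,h>0$ and $\delta\in(0,1)$. Let $u,v:X\to[-M,M]$ satisfy $u(x)\le v(y)$ whenever $\dist(x,y)\le h$. Then there is a $C$-regular pair $(F,H)$, with $C$ depending only on $M,h,\delta$, such that
\[
u\le F\le v,\qquad H\le\frac{v-u}{(1-\delta)h}.
\]
\end{lemma}
\begin{proof}
Set $U_r(x):=\sup\{u(y):\dist(x,y)\le r\}$ for $r\ge0$, and $U_r:=-M$ for $r<0$. Then $U_r$ is nondecreasing in $r$, and $u\le U_r\le v$ for $0\le r\le h$. If $t=\dist(x,y)$, then
\begin{equation}\label{eq:shift}
U_{r-t}(x)\le U_r(y)\le U_{r+t}(x)\qquad\forall r\in\R .
\end{equation}
Fix $\eta\in C_c^\infty((0,h))$ with $\int\eta=1$ and $0\le\eta\le1/((1-\delta)h)$, and define
\[
F(x):=\int\eta(r)U_r(x)\di r,\qquad H(x):=-\int\eta'(r)U_r(x)\di r .
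\]
Clearly $u\le F\le v$. Integrating by parts against the monotone function $r\mapsto U_r(x)$ gives $0\le H\le(U_h-U_0)\max\eta$, which is the required bound on $H$. By \eqref{eq:shift},
\[
\int|U_r(y)-U_r(x)|\di r\le\int\bigl(U_{r+t}(x)-U_{r-t}(x)\bigr)\di r\le4Mt,
\]
so $F$ and $H$ are Lipschitz with constants depending only on $M$ and $\eta$. Finally, \eqref{eq:shift} and Taylor's formula yield
\[
F(y)\le\int\eta(r-t)U_r(x)\di r\le F(x)+tH(x)+\tfrac12Mt^2\int|\eta''|\di r. \qedhere
\]
\end{proof}

For $h\in(0,1/2]$ we set $\theta(h):=e^{\kappa h/6}(1-h)^{-3}$. Note that $\theta(h)\to1$ as $h\to0$.

\begin{theorem}[Regularization]\label{thm:reg}
Let $(X,\dist,\meas)$ be a $CD(K,\infty)$ space, let $f\in\Lipbs(X)$ with $|f|\le M$, and let $h\in(0,1/2]$. There are a $C$-regular pair $(F,H)$, with $C$ depending only on $M$ and $h$, and a Borel function $S$, such that:
\begin{itemize}
\item[(a)] $|F|\le M$, $|F-f|\le hS$ and $H\le S$;
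\item[(b)] for every Borel set $A$ and every Lipschitz function $\tilde f$ (in particular for $\tilde f=f$),
\[
\int_AS\di\meas\le\theta(h)\int_{A^{2\sqrt h}}\Bigl(\Lipa\tilde f+\frac2h|f-\tilde f|\Bigr)\di\meas;
\]
\item[(c)] $\int(S-\lambda)^+\di\meas\le\theta(h)\int(16\Lipa f-\lambda)^+\di\meas$ for all $\lambda>0$. Consequently $\|S\|_q\le16\,\theta(h)^{1/q}\|\Lipa f\|_q$ for all $q\in[1,\infty)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $B$ be a closed ball of positive measure containing $(\supp f)^h$. Let $\zeta:[0,\infty)\to[0,1]$ be Lipschitz, equal to $1$ on $[0,(1-h)h]$ and to $0$ on $[h,\infty)$. We \emph{maximize} the integral of
\[
c(x,y):=(f(x)-f(y))^+\zeta(\dist(x,y))
\]
among the plans from $\meas|_B$ to itself. Kantorovich duality provides a maximizer $\gamma$ and bounded Lipschitz functions $a,b$ on $B$ such that $a(x)+b(y)\ge c(x,y)$ on $B\times B$, with equality $\gamma$-a.e. Since $c\ge0$, we have $\inf a+\inf b\ge0$. Adding opposite constants, we may assume $a,b\ge0$. We extend both functions by $0$ outside $B$.

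If $\dist(x,y)\le(1-h)h$, then $f(x)-a(x)\le f(y)+b(y)$. Indeed, either both points are in $B$, or $f$ vanishes at both. So Lemma~\ref{lem:sandwich} applies to $u:=(f-a)\vee(-M)$ and $v:=(f+b)\wedge M$, at scale $(1-h)h$ and with $\delta=h$. As $u\le f\le v$ and $v-u\le a+b$, it gives (a) with
\[
S:=\frac{a+b}{(1-h)^2h}.
\]

Let $\gamma'$ be the restriction of $\gamma$ to $\{\dist\le h\}$. Outside this set $a(x)=b(y)=0$ $\gamma$-a.e. We use Theorem~\ref{thm:transport} with $L=\sqrt h$, so that $\vartheta=e^{\kappa h/6}/(1-h)$. For (b), note that
\[
\int_A(a+b)\di\meas=\int\bigl(\chi_A(x)a(x)+\chi_A(y)b(y)\bigr)\di\gamma'\le\int_{A^h\times X}(f(x)-f(y))^+\di\gamma' .
\]
Replacing $f$ by $\tilde f$ in the last integral costs at most $2\int_{A^{2h}}|f-\tilde f|\di\meas$. Then \eqref{eq:transport1} gives (b).

For (c), we use $S\le4(a+b)/h$, and the inequality $(z-\tau)^++(z'-\tau)^+\le(z+z'-\tau)^+$ for $z,z',\tau\ge0$. With \eqref{eq:transport} they give
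\begin{align*}
\int(S-\lambda)^+\di\meas&\le4\int\Bigl[\Bigl(\frac{a(x)}h-\frac\lambda8\Bigr)^++\Bigl(\frac{b(y)}h-\frac\lambda8\Bigr)^+\Bigr]\di\gamma'\\
&\le4\int\Bigl(\frac{f(x)-f(y)}h-\frac\lambda8\Bigr)^+\di\gamma'\le8\vartheta\int\Bigl(\Lipa f-\frac\lambda{16}\Bigr)^+\di\meas .
\end{align*}
This is the first part of (c). The second follows from the identity $z^q=q(q-1)\int_0^\infty\lambda^{q-2}(z-\lambda)^+\di\lambda$ if $q>1$, and from (b) if $q=1$.
\end{proof}

The constant $16$ will only serve to provide weak compactness. All sharp estimates come from (b).

\section{Compactness in $H^{1,p}$ and in $BV$}\label{sec:comp}

In this section the spaces $(X_i,\dist_i,\meas_i)$ are $CD(K,\infty)$ and converge as in (G) or (C). We write $\E^i_q$ for their energies, and set $h_k:=2^{-k}$ for $k\ge1$.

\begin{proposition}\label{prop:core}
Let $f_i\in\Lipbs(X_i)$ satisfy $|f_i|\le M$ and $\Lipa f_i\le g_i$, with $\|g_i\|_{p_i}\to\ell<\infty$. If $p>1$, assume that $g_i$ $L^{p_i}$-weakly converge to $G$. Let $F_{i,k},H_{i,k},S_{i,k}$ be given by Theorem~\ref{thm:reg} for $f_i$ and $h_k$. Then, along a subsequence, $(F_{i,k},H_{i,k})$ converges for every $k$ to a regular pair $(F_k,H_k)$ as in Lemma~\ref{lem:pair}, and:
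\begin{itemize}
\item[(i)] $f_i$ $L^1_\loc$-strongly converge to some $f\in L^\infty(\meas)$, and $F_k\to f$ in $L^1_\loc(\meas)$;
\item[(ii)] if $p=1$, then $\int H_k\di\meas\le\theta(h_k)\ell$;
\item[(iii)] if $p>1$, then $(H_k)$ is bounded in $L^p(\meas)$, and $\limsup_k\int\psi H_k\di\meas\le\int\psi G\di\meas$ for all nonnegative $\psi\in\Lipbs(X)$;
\item[(iv)] if $f\in L^p(\meas)$, then $\E_p(f)\le\ell$.
\end{itemize}
\end{proposition}
\begin{proof}
The subsequence is obtained from Lemma~\ref{lem:pair} by a diagonal argument. Fix an open ball $B\subset X$. Let $\Omega_i:=B^2$ in (G), and $\Omega_i:=X_i$ in (C). The numbers $\meas_i(\Omega_i)$ are bounded for large $i$. Theorem~\ref{thm:reg}(b) and H\"older's inequality give
\begin{equation}\label{eq:Sloc}
\int_{P_i^{-1}(B)}S_{i,k}\di\meas_i\le\theta(h_k)\int_{\Omega_i}g_i\di\meas_i\le\theta(h_k)\,\meas_i(\Omega_i)^{1-1/p_i}\|g_i\|_{p_i}.
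\end{equation}

(i) By \eqref{eq:Sloc} and Theorem~\ref{thm:reg}(a),
\[
\limsup_{i\to\infty}\int_{P_i^{-1}(B)}|f_i-F_k\circ P_i|\di\meas_i\le C_Bh_k,
\]
with $C_B$ independent of $k$. Hence $\int_B|F_k-F_l|\di\meas\le C_B(h_k+h_l)$. So $F_k$ has a limit $f$ in $L^1_\loc$, and $f_i$ $L^1_\loc$-strongly converge to $f$.

(ii) Since $H_{i,k}\le S_{i,k}$ and $p_i\to1$, \eqref{eq:Sloc} gives $\int_BH_k\di\meas\le\theta(h_k)\ell$ for every $B$.

(iii) Boundedness follows from Theorem~\ref{thm:reg}(c) and the lower semicontinuity of the norms. In (G) let $\psi_i:=\psi$. In (C) use (C2) to find $\psi_i$ with $0\le\psi_i\le\sup\psi$, $\Lip(\psi_i)\le\Lip(\psi)$ and $\psi_i-\psi\circ P_i\to0$ in measure. Apply Theorem~\ref{thm:reg}(b) to the sets $\{\psi_i>t\}$ and integrate in $t>0$. With $r_k:=2\sqrt{h_k}$ we obtain
\[
\int\psi_iH_{i,k}\di\meas_i\le\theta(h_k)\int\psi_ig_i\di\meas_i+\theta(h_k)\,r_k\Lip(\psi)\int_{(\supp\psi_i)^2}g_i\di\meas_i .
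\]
The last integral is bounded for large $i$. Since $p>1$, H\"older's inequality shows that $\int\psi_ig_i\di\meas_i\to\int\psi G\di\meas$. The left side converges to $\int\psi H_k\di\meas$. Letting $k\to\infty$ proves (iii).

(iv) For $p=1$ use (ii) and Lemma~\ref{lem:closure}. For $p>1$, a subsequence of $(H_k)$ converges weakly in $L^p$ (weakly$^*$ if $p=\infty$) to some $H$. By (iii) we have $H\le G$, so $\|H\|_p\le\ell$. If $p<\infty$, Lemma~\ref{lem:closure} concludes the proof.

Let $p=\infty$. By Mazur's lemma there are convex combinations $\tilde F_k$ of the functions $F_j$ such that $\tilde F_k\to f$ and $(\Lipa\tilde F_k-\ell)^+\to0$ in $L^1_\loc$. Fix a ball $B$ and $h>0$. Let $\gamma$ be a small positive multiple of the restriction of $\meas|_B\otimes\meas|_B$ to $\{\dist\le h\}$. The limit space is $CD(K,\infty)$, so we may apply \eqref{eq:transport} to $\tilde F_k$, with $L=2h$ and $\lambda>\lambda'=\ell$. Letting $k\to\infty$ and then $\lambda\downarrow\ell$, we get $f(x)-f(y)\le\ell h$ for $\gamma$-a.e.\ $(x,y)$. As $B$ and $h$ are arbitrary, $|f(x)-f(y)|\le\ell\,\dist(x,y)$ for $\meas\otimes\meas$-a.e.\ $(x,y)$. By Fubini's theorem, $f$ has an $\ell$-Lipschitz representative.
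\end{proof}

\begin{theorem}[Compactness]\label{thm:comp}
Assume that $\sup_i\bigl(\|f_i\|_{p_i}+\E^i_{p_i}(f_i)\bigr)<\infty$ and let $\ell:=\liminf_i\E^i_{p_i}(f_i)$. There are a subsequence and $f\in L^p(\meas)$, with $\E_p(f)\le\ell$, such that $T_Mf_i$ $L^1_\loc$-strongly converge to $T_Mf$ for all $M>0$. Moreover, the functions $f_i$ themselves $L^1_\loc$-strongly converge to $f$ in each of the following cases: $p>1$; setting {\rm(G)}; setting {\rm(C)} under \eqref{eq:equi}.
\end{theorem}
\begin{proof}
Perturbing $f_i$ by at most $1/i$ in $L^{p_i}$ and passing to a subsequence, we may assume that $f_i\in\Lipbs(X_i)$ and that the norms $\|g_i\|_{p_i}$ of $g_i:=\Lipa f_i$ converge to $\ell$. If $p>1$ we may also assume that $g_i$ converge weakly.

Apply Proposition~\ref{prop:core} to $T_Mf_i$ for each integer $M$, along a diagonal subsequence. The limits $f^M$ satisfy $\|f^M\|_p\le\sup_i\|f_i\|_{p_i}$ and $\E_p(f^M)\le\ell$. Also $T_Mf^{M'}=f^M$ for $M<M'$. Hence $f^M=T_Mf$ for a single function $f\in L^p(\meas)$. Since $T_Mf\to f$ in $L^p$, we get $\E_p(f)\le\ell$. Non-integer values of $M$ are obtained by a further truncation.

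For the last assertion it suffices to check \eqref{eq:equi} for every ball $B$. If $p>1$, it follows from the bound on the norms. The only remaining case is (G) with $p=1$. Let $B=B_R(\bar x)$ with $\bar x\in\supp\meas$. There are $c,C>0$ such that, for large $i$,
\[
\meas_i(B)\ge2c,\qquad\int_{B^{2R}}(|f_i|+g_i)\di\meas_i\le C.
\]
For $M>C/c$ and an integer $j\ge0$, let
\[
A_0:=B\cap\{|f_i|\le M\},\qquad A_1^j:=B\cap\{|f_i|\ge M+j+1\}.
\]
Then $\meas_i(A_0)\ge c$ and $\meas_i(A_1^j)\le C/M$. Corollary~\ref{cor:two}, applied to $|f_i|$ with $L=2R$, gives
\[
\meas_i(A_1^j)\log(cM/C)\le2Re^{2\kappa R^2/3}\int_{B^{2R}\cap\{M+j<|f_i|<M+j+1\}}g_i\di\meas_i .
\]
Summing over $j$, we find $\int_B(|f_i|-M-1)^+\di\meas_i\le2RCe^{2\kappa R^2/3}/\log(cM/C)$. This proves \eqref{eq:equi}.
\end{proof}

The same construction gives new information already for a constant sequence of spaces.

\begin{theorem}[Independence of the exponent]\label{thm:indep}
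Let $(X,\dist,\meas)$ be a $CD(K,\infty)$ space, let $p,q\in(1,\infty)$, and let $f\in H^{1,p}$.
\begin{itemize}
\item[(a)] If $f,|\nabla f|_p\in L^q(\meas)$, then $f\in H^{1,q}$ and $|\nabla f|_q=|\nabla f|_p$ $\meas$-a.e.
\item[(b)] If $f\in L^1(\meas)$, then $|\mathrm Df|(X)=\int|\nabla f|_p\di\meas$, where both sides may be infinite.
\end{itemize}
\end{theorem}
\begin{proof}
Take $f_i\in\Lipbs(X)$ with $f_i\to f$ and $g_i:=\Lipa f_i\to G:=|\nabla f|_p$ in $L^p$. Apply Proposition~\ref{prop:core} to $T_Mf_i$ in setting (G), with $\meas_i=\meas$ and $p_i=p$. Then $F_k\to T_Mf$ in $L^1_\loc$.

(a) We have $(16z-\lambda)^+\le C_\lambda z^p$ for $z\ge0$. So we can let $i\to\infty$ in Theorem~\ref{thm:reg}(c) and obtain
\[
\int(H_k-\lambda)^+\di\meas\le\theta(h_k)\int(16G-\lambda)^+\di\meas\qquad\forall\lambda>0.
\]
Hence $(H_k)$ is bounded in $L^q$. By Proposition~\ref{prop:core}(iii), its weak limit points are at most $G$. Lemma~\ref{lem:closure} gives $|\nabla T_Mf|_q\le G$. Letting $M\to\infty$, we get $f\in H^{1,q}$ and $|\nabla f|_q\le|\nabla f|_p$. Now $f$ and $|\nabla f|_q$ belong to $L^p$, and exchanging $p$ and $q$ gives equality.

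(b) With the cutoffs of Lemma~\ref{lem:closure}, the functions $\psi_Rf_i$ show that $\E_1(\psi_Rf)\le\int G\di\meas+\int_{A_R}|f|\di\meas$. Thus $\E_1(f)\le\int G\di\meas$.

Conversely, assume $\E_1(f)<\infty$. Choose $\tilde f_i\in\Lipbs(X)$ with $\tilde f_i\to f$ in $L^1$ and $\int\Lipa\tilde f_i\di\meas\to\E_1(f)$. Use $T_M\tilde f_i$ as comparison function in Theorem~\ref{thm:reg}(b), with $A$ a ball. Since $f_i-\tilde f_i\to0$ in $L^1_\loc$, we obtain $\int H_k\di\meas\le\theta(h_k)\E_1(f)$. So a weak $L^p$ limit point $H$ of $(H_k)$ satisfies $\int H\di\meas\le\E_1(f)$. On the other hand, Lemma~\ref{lem:closure} gives $H\ge|\nabla T_Mf|_p=\chi_{\{|f|<M\}}G$. Let $M\to\infty$.
\end{proof}

\section{Mosco convergence of $p$-Cheeger energies}\label{sec:mosco}

Recovery sequences do not require curvature bounds. The next lemma is known in setting (G) \cite{AH}, and for $p=2$ in setting (C) \cite{OY,GV}.

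\begin{lemma}\label{lem:recovery}
Let $p<\infty$ and $\phi\in\Lipbs(X)$ with $|\phi|\le M$. There are $\phi_i\in\Lipb(X_i)$ with $|\phi_i|\le M$ such that
\[
\|\phi_i-\phi\circ P_i\|_{p_i}\to0,\qquad\limsup_{i\to\infty}\|\Lipa\phi_i\|_{p_i}\le\|\Lipa\phi\|_p,
\]
and $\E^i_{p_i}(\phi_i)\le\|\Lipa\phi_i\|_{p_i}$.
\end{lemma}
\begin{proof}
In (G) take $\phi_i=\phi$ and use the upper semicontinuity of $\Lipa\phi$. In (C) the last assertion holds for every bounded Lipschitz function, by a cutoff argument. Let $\ell_r(x):=\Lip(\phi|_{B_r(x)})$ and fix $h\in(0,1)$. For $i$ so large that $\epsilon_i<h$, define
\[
u:=\bigl(\phi-(h+\epsilon_i)\ell_{2h}\bigr)\circ P_i\vee(-M),\qquad v:=\phi\circ P_i\qquad\text{on }Y_i,
\]
and $u:=-M$, $v:=M$ outside $Y_i$. By (C3), $u(x)\le v(y)$ whenever $\dist_i(x,y)\le h$. Lemma~\ref{lem:sandwich} with $\delta=h$ gives equi-Lipschitz functions $F_i$, bounded by $M$, such that on $Y_i$
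\[
|F_i-\phi\circ P_i|\le2h\Lip(\phi),\qquad\Lipa F_i\le\frac{h+\epsilon_i}{(1-h)h}\,\ell_{2h}\circ P_i .
\]
The upper semicontinuous envelope of $\ell_{2h}$ is at most $\ell_{4h}$. Hence (C1) yields $\limsup_i\|\Lipa F_i\|_{p_i}\le(1-h)^{-1}\|\ell_{4h}\|_p$. Since $\ell_r\downarrow\Lipa\phi$ as $r\downarrow0$, it suffices to let $h=h(i)$ tend to $0$ slowly.
\end{proof}

\begin{theorem}[Mosco convergence]\label{thm:mosco}
Let $(X_i,\dist_i,\meas_i)$ be $CD(K,\infty)$ spaces converging to $(X,\dist,\meas)$ as in {\rm(G)} or {\rm(C)}, and let $p_i\in[1,\infty)$ converge to $p\in[1,\infty]$.
\begin{itemize}
\item[(a)] If $f_i$ $L^{p_i}$-weakly converge to $f\in L^p(\meas)$, then $\E_p(f)\le\liminf_i\E^i_{p_i}(f_i)$.
\item[(b)] For every $f\in L^p(\meas)$ there are $f_i$ which $L^{p_i}$-strongly converge to $f$ and satisfy $\E^i_{p_i}(f_i)\to\E_p(f)$.
\end{itemize}
\end{theorem}
\begin{proof}
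(a) We may assume that the lower limit is a finite limit. By Theorem~\ref{thm:comp}, a subsequence $L^1_\loc$-strongly converges to a function whose energy is at most this limit. That function is $f$, by the uniqueness of weak limits.

(b) By (a), it is enough to find a strongly convergent sequence with $\limsup_i\E^i_{p_i}(f_i)\le\E_p(f)$. Let $p<\infty$. Choose $\phi^n\in\Lipbs(X)$ with $\phi^n\to f$ in $L^p$ and, if $\E_p(f)<\infty$, with $\|\Lipa\phi^n\|_p\to\E_p(f)$. Let $\phi_i^n$ be given by Lemma~\ref{lem:recovery}. For all $n,n'$ we have $\|(\phi^n-\phi^{n'})\circ P_i\|_{p_i}\to\|\phi^n-\phi^{n'}\|_p$. Therefore $f_i:=\phi_i^{n(i)}$ has the required properties if $n(i)\to\infty$ slowly enough.

Let $p=\infty$ and $\E_\infty(f)=\ell<\infty$. Take an $\ell$-Lipschitz representative of $f$ bounded by $\|f\|_\infty$. In (C), let $f_i$ be the $\ell$-Lipschitz approximations of $f\circ P_i$ given by (C2), truncated at $\pm\|f\|_\infty$. In (G), let
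\[
f_i:=f\cdot\bigl(0\vee(2-\dist(\cdot,\bar x)/R_i)\wedge1\bigr),
\]
where $\bar x\in\supp\meas$ and $R_i\to\infty$ so slowly that $\meas_i(\overline B_{2R_i}(\bar x))^{1/p_i}\to1$. In both cases $f_i$ $L^1_\loc$-strongly converge to $f$, with $\limsup_i\|f_i\|_{p_i}\le\|f\|_\infty$ and $\limsup_i\E^i_{p_i}(f_i)\le\ell$. The norms converge by lower semicontinuity. If $\E_\infty(f)=\infty$, only strong convergence is needed. We obtain it by approximating $f$ in $L^1_\loc$ with Lipschitz functions bounded by $\|f\|_\infty$, and by a diagonal argument.
\end{proof}

\section{$p$-spectral gap}\label{sec:gap}

From now on all measures are probabilities, and the spaces $(X_i,\dist_i,\meas_i)$ are $CD(K,\infty)$ and converge as in (G) or (C). Thus (C1)--(C3) hold. For $p\in[1,\infty)$ set
\[
c_p(f):=\min_{a\in\R}\|f-a\|_p,\qquad\Lambda_p:=\inf\Bigl\{\frac{\|\Lipa f\|_p}{c_p(f)}:\ f\in\Lipb(X),\ c_p(f)>0\Bigr\},
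\]
with $\inf\emptyset=\infty$, and define $\Lambda_p^i$ on $X_i$ in the same way. Then $\Lambda_p^p$ is the eigenvalue $\lambda_{1,p}$ of \cite[Section~9]{AH}, and $\Lambda_1$ is Cheeger's constant. The infimum may be restricted to $\Lipbs(X)$, and $\E_p\ge\Lambda_pc_p$ on $L^p(\meas)$.

The only obstruction to the continuity of $\Lambda_p$ comes from sets of small measure. To quantify it, let $\Iso\in[0,\infty]$ be the supremum of the numbers $I\ge0$ for which there are $v>0$ and $i_0$ such that
\begin{equation}\label{eq:iso}
I\int f\di\meas_i\le\int\Lipa f\di\meas_i\qquad\text{if }i\ge i_0,\ 0\le f\in\Lipb(X_i),\ \meas_i(\{f>0\})\le v .
\end{equation}
By the coarea formula, a common isoperimetric profile in the sense of \cite[Definition~7.1]{AH} implies $\Iso=\infty$.

\begin{proposition}\label{prop:gap}
If $p_i\to p\in[1,\infty)$, then
\[
\min\{\Lambda_p,\Iso/p\}\le\liminf_{i\to\infty}\Lambda^i_{p_i}\le\limsup_{i\to\infty}\Lambda^i_{p_i}\le\Lambda_p.
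\]
\end{proposition}
\begin{proof}
The last inequality follows from Lemma~\ref{lem:recovery}, because $c_{p_i}(\phi_i)\to c_p(\phi)$.

For the first, let $0<\mu<\min\{\Lambda_p,\Iso/p\}$. Apply \eqref{eq:iso} to $w^{p_i}$ and use H\"older's inequality. We find $v>0$ such that, for large $i$,
\begin{equation}\label{eq:dirichlet}
\mu\|w\|_{p_i}\le\|\Lipa w\|_{p_i}\qquad\text{if }0\le w\in\Lipb(X_i),\ \meas_i(\{w>0\})\le v.
\end{equation}
We may assume that $\Lambda^i_{p_i}$ has a finite limit $\Lambda$. Choose $f_i\in\Lipb(X_i)$ with $\|f_i\|_{p_i}=c_{p_i}(f_i)=1$ and $\|\Lipa f_i\|_{p_i}\to\Lambda$. Let $f\in L^p(\meas)$ be the limit given by Theorem~\ref{thm:comp} along a subsequence.

Take $M\ge\max\{1,1/v\}$ such that $\meas_i(\{|f_i|=M\})=0$ for all $i$, and put $w_i:=(|f_i|-M)^+$. Then $\meas_i(\{w_i>0\})\le v$ and
\[
\|\Lipa f_i\|_{p_i}^{p_i}\ge\|\Lipa T_Mf_i\|_{p_i}^{p_i}+\|\Lipa w_i\|_{p_i}^{p_i}.
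\]
Theorem~\ref{thm:mosco}(a) and \eqref{eq:dirichlet} give
\begin{equation}\label{eq:split}
\Lambda^p\ge\mu^p\Bigl(c_p^p(T_Mf)+\liminf_{i\to\infty}\|w_i\|_{p_i}^{p_i}\Bigr).
\end{equation}
Let $a$ be an optimal constant for $c_p(T_Mf)$, so that $|a|\le2\|f\|_p$. For $\epsilon>0$ there is $C_\epsilon$, independent of $i$ and $M$, such that
\[
1\le\|f_i-a\|_{p_i}^{p_i}\le\|T_Mf_i-a\|_{p_i}^{p_i}+(1+\epsilon)\|w_i\|_{p_i}^{p_i}+C_\epsilon(M+|a|)^{p_i}\meas_i(\{|f_i|>M\}).
\]
The laws of $T_Mf_i$ converge to the law of $T_Mf$. Hence the first term on the right tends to $c_p^p(T_Mf)$. The upper limit of the last term is at most $C_\epsilon(M+|a|)^p\meas(\{|f|\ge M\})$, which vanishes as $M\to\infty$. So \eqref{eq:split} yields $\Lambda^p\ge\mu^p/(1+\epsilon)$, and the proof is complete.
\end{proof}

For $K=0$ one may have $\Iso<\infty$, as for the exponential distribution on the half-line. However, $\Iso$ always reaches the threshold required in Proposition~\ref{prop:gap}.

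\begin{proposition}\label{prop:milman}
If $K\ge0$, then $\Iso\ge p\Lambda_p$ for all $p\in[1,\infty)$.
\end{proposition}
\begin{proof}
Fix $0<\alpha<p\Lambda_p$, $\epsilon\in(0,1)$ and $\bar x\in\supp\meas$. All balls are centered at $\bar x$.

\emph{Step 1: exponential integrability on $X$.} This is classical, cf.\ \cite{GM}, but we need the precise exponent. Let $B$ be a ball and $v_B:=\meas(X\setminus B)$. If $f\in L^p(\meas)$ and $a$ is an optimal constant for $c_p(f)$, then
\[
|a|(1-v_B)^{1/p}\le c_p(f)+\|f\chi_B\|_p,\qquad\|f\|_p\le c_p(f)+\|f\chi_B\|_p+|a|v_B^{1/p}.
\]
Apply this to $f=\exp\bigl(\frac\alpha p(\dist(\cdot,\bar x)\wedge n)\bigr)$, for which $c_p(f)\le\frac\alpha{p\Lambda_p}\|f\|_p$. If $B$ is large enough, we obtain a bound on $\|f\|_p$ independent of $n$. Thus $\int e^{\alpha\dist(\cdot,\bar x)}\di\meas<\infty$.

\emph{Step 2: concentration on $X_i$ at one scale.} There are $\tau>0$ and $i_0$ such that, for $i\ge i_0$ and Borel sets $E_0,E_1\subset X_i$,
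\begin{equation}\label{eq:conc}
\meas_i(E_0)\ge\frac\epsilon4,\quad\meas_i(E_1)\ge\frac\epsilon4e^{-\tau}\quad\Longrightarrow\quad\dist_i(E_0,E_1)<r:=\frac{(1+\epsilon)\tau}\alpha.
\end{equation}
Indeed, choose $R$ with $\meas(X\setminus B_R)<\epsilon/8$. By Step 1, $\meas(X\setminus B_{R'})<\epsilon e^{-\tau}/8$ for $R':=(\tau+C)/\alpha$, with $C$ independent of $\tau$. Fix $\tau$ so large that $R+R'<r$. If \eqref{eq:conc} failed along a subsequence, the sets $E_0\cap P_i^{-1}(B_R)$ and $E_1\cap P_i^{-1}(B_{R'})$ would contradict Lemma~\ref{lem:dist}.

\emph{Step 3: the isoperimetric inequality.} Let $i\ge i_0$ and $0\le f\in\Lipb(X_i)$, with $\meas_i(\{f>0\})\le v:=e^{-\tau}/2$. Let $0\le t<t'$. Take bounded Borel sets $A_0\subset\{f=0\}$ with $\meas_i(A_0)\ge1/2$, and $A_1\subset\{f\ge t'\}$ with positive measure. Let $N$ and $\pi$ be as in Corollary~\ref{cor:two}, where now $\kappa=0$. Then $N\ge\tau$. At time $s:=\tau/N$, the optimal plan $\gamma:=(e_0,e_s)_\#\pi$ has first marginal at most $2\meas_i$ and second marginal at most $2e^\tau\meas_i$.

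We claim that $\Sigma:=\supp\gamma\cap\{\dist_i\ge r\}$ has $\gamma(\Sigma)<\epsilon$. Suppose not. Let $\phi,\psi$ be continuous Kantorovich potentials, so that $\phi(x)+\psi(y)\le\dist_i^2(x,y)$ on the product of the supports of the marginals, with equality on $\supp\gamma$. Let $m$ be a median of $\phi(x)$ with respect to $\gamma|_\Sigma$. The sets $\Sigma^\pm:=\Sigma\cap\{\pm(\phi(x)-m)\ge0\}$ both have $\gamma$-measure at least $\epsilon/2$. For $(x,y)\in\Sigma^+$ and $(x',y')\in\Sigma^-$,
\[
\dist_i^2(x,y')\ge\phi(x)+\psi(y')\ge\phi(x')+\psi(y')=\dist_i^2(x',y')\ge r^2 .
\]
So the closures of the first projection of $\Sigma^+$ and of the second projection of $\Sigma^-$ violate \eqref{eq:conc}. This proves the claim.

It follows that $\dist_i(\omega_0,\omega_1)<r/s=(1+\epsilon)N/\alpha$ with $\pi$-probability at least $1-\epsilon$. Insert this in \eqref{eq:two}, where $N$ cancels, and let $A_1$ increase to $\{f\ge t'\}$. We get
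\[
\frac{1-\epsilon}{1+\epsilon}\,\alpha\,(t'-t)\,\meas_i(\{f\ge t'\})\le\int_{\{t<f<t'\}}\Lipa f\di\meas_i .
\]
Sum over $t=j\delta$, $t'=(j+1)\delta$ with $j\ge0$, and let $\delta\to0$. This gives \eqref{eq:iso} with $I=\alpha(1-\epsilon)/(1+\epsilon)$. Since $\epsilon$ and $\alpha$ are arbitrary, the proposition follows.
\end{proof}

\begin{theorem}[Continuity of the spectral gap]\label{thm:gap}
Let $CD(K,\infty)$ probability spaces converge as in {\rm(G)} or {\rm(C)}, and let $p_i\to p\in[1,\infty)$. Assume that $K\ge0$, or that $\sup_i\diam\supp\meas_i<\infty$, or that the spaces have a common isoperimetric profile. Then $\Lambda^i_{p_i}\to\Lambda_p$. In particular, the Cheeger constants converge.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:gap} it suffices to know that $\Iso\ge p\Lambda_p$. The first case is Proposition~\ref{prop:milman}, and in the third $\Iso=\infty$. Suppose that the diameters are at most $D$, with $D>0$. Let $v<1/2$ and let $f$ be as in \eqref{eq:iso}. Use \eqref{eq:two} with $L=D$, for the parts of $\{f=0\}$ and $\{f\ge t'\}$ in $\supp\meas_i$, and sum over the levels as above. This gives \eqref{eq:iso} with $I=D^{-1}e^{-\kappa D^2/6}\log\frac1{2v}$. Hence $\Iso=\infty$ in this case as well.
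\end{proof}

\begin{example}\label{ex:neg}
For $K=-\kappa<0$ some hypothesis is necessary. Let $b_i:=i+i/\kappa$, and define $V_i$ by
\[
V_i(x)=x^2/2\quad\text{for }x\le i,\qquad V_i'(x)=(i-\kappa(x-i))^+\quad\text{for }x\ge i.
\]
Let $\meas_i$ be the probability measure proportional to $e^{-V_i}\di x$ on $(-\infty,b_i+i]$. Since $V_i''\ge K$, these are $RCD(K,\infty)$ spaces. They converge to the standard Gaussian space, which has $\Lambda_p>0$. But $V_i$ is constant on $[b_i,b_i+i]$. Testing with $\sin(2\pi(x-b_i)/i)$ on this interval, extended by zero, we find $\Lambda_p^i\le C_p/i\to0$.
\end{example}

We turn to exponents tending to infinity. The key point is a lower bound which is uniform in the space and asymptotically sharp.

\begin{proposition}\label{prop:diam}
Let $(X,\dist,\meas)$ be a $CD(K,\infty)$ probability space with $\diam\supp\meas\le D$, where $0<D<\infty$. Then
\[
\Lambda_p\ge\frac2D\bigl(20\,p\,e^{\kappa D^2/6}\bigr)^{-1/p}\qquad\forall p\in[2,\infty).
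\]
\end{proposition}
\begin{proof}
Let $f\in\Lipb(X)$ and $Q:=De^{\kappa D^2/(6p)}\|\Lipa f\|_p$. Put
\[
\alpha(a):=\meas(\{f\ge a\})^{-1/p},\qquad\beta(b):=\meas(\{f\le b\})^{-1/p}.
\]
When both are finite, we join the normalized restrictions of $\meas$ to these two sets by the plan of Proposition~\ref{prop:geo}. Integrating $\Lipa f$ along the geodesics, and using H\"older's inequality at each time, we obtain
\begin{equation}\label{eq:logmean}
a-b\le Q\int_0^1\alpha(a)^{1-s}\beta(b)^s\di s\le\frac Q2\bigl(\alpha(a)+\beta(b)\bigr).
\end{equation}
If $Q=0$, then $f$ is constant $\meas$-a.e. Otherwise we normalize $f$ so that $Q=2$. Then $\sup_a(a-\alpha(a))\le\inf_b(b+\beta(b))$. Adding a constant to $f$, we may assume that $\alpha(a)\ge a$ and $\beta(b)\ge-b$ for all $a,b$.

Let $b$ be a median of $f$. Then $\beta(b)\le2$ and $b\le\alpha(b)\le2$. For $a\ge a_0:=2e^4$ with $\alpha(a)<\infty$, the first inequality in \eqref{eq:logmean} gives
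\[
a-2\le\frac{2\alpha(a)}{\log(\alpha(a)/2)}\le\frac{2\alpha(a)}{\log(a/2)}.
\]
Thus $\alpha(a)\ge\frac a4\log(a/2)$. Since $p\ge2$ and $\log(a/2)\ge4$, it follows that $\meas(\{f\ge a\})\le16a^{-p}/\log^2(a/2)$ for $a\ge a_0$. For smaller $a>0$ we use $\meas(\{f\ge a\})\le\min\{1,a^{-p}\}$. Then
\[
\int(f^+)^p\di\meas=p\int_0^\infty a^{p-1}\meas(\{f\ge a\})\di a\le1+p\log a_0+4p\le10p .
\]
The same bound holds for $f^-$. Hence $c_p(f)\le(20p)^{1/p}Q/2$, which is the assertion.
\end{proof}

\begin{theorem}\label{thm:infty}
Let $CD(K,\infty)$ probability spaces converge as in {\rm(G)} or {\rm(C)}, and let $D_i,D\in[0,\infty]$ be the diameters of $\supp\meas_i$ and $\supp\meas$. Then $\Lambda^i_{p_i}\to2/D$ for every sequence $p_i\to\infty$ if and only if $D_i\to D$.
\end{theorem}
\begin{proof}
Let $p_i\to\infty$ and let $\phi\in\Lipb(X)$ be $1$-Lipschitz. By (C2) there are uniformly bounded $1$-Lipschitz functions $\phi_i$ with $\phi_i-\phi\circ P_i\to0$ in measure. For fixed $q<\infty$ and large $i$ we have $\Lambda^i_{p_i}\le1/c_q(\phi_i)$, and $c_q(\phi_i)\to c_q(\phi)$. As $q\to\infty$, $c_q(\phi)$ tends to half the oscillation of $\phi$ on $\supp\meas$. Choosing truncated distance functions for $\phi$, we get
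\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}\Lambda^i_{p_i}\le2/D .
\end{equation}
Assume that $D_i\to D$. If $D=\infty$, \eqref{eq:upper} is all that is needed. If $D<\infty$, the matching lower bound follows from Proposition~\ref{prop:diam}.

Conversely, apply what we have just proved to a constant sequence. For each fixed $i$ it gives $\Lambda^i_q\to2/D_i$ as $q\to\infty$. So we can choose $p_i\to\infty$ such that the distance between $\Lambda^i_{p_i}$ and $2/D_i$, in the compact space $[0,\infty]$, tends to $0$. If $\Lambda^i_{p_i}\to2/D$, then $D_i\to D$.
\end{proof}

\begin{example}
On $[-2,2]$ let $\meas_i$ be the probability measure proportional to $\exp\bigl(-i((|x|-1)^+)^2\bigr)\di x$. These are $RCD(0,\infty)$ spaces of diameter $4$, and they converge to the uniform measure on $[-1,1]$. If $p_i\to\infty$ fast enough, then $\Lambda^i_{p_i}\to1/2$, whereas $2/D=1$. Thus \cite[Theorem~9.6]{AH} fails without its extra assumption.
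\end{example}

\end{document}
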